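\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Det}{\mathsf{Det}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\alg}{\textsc{Duel-with-Markups}}

\title{Selling to Correlated Bidders: The Price of Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who auctions one item to three or more bidders with correlated values can gain revenue by randomizing. Dobzinski, Fu, and Kleinberg asked how large this gain can be. Let $\rho_n$ be the worst-case ratio between the optimal deterministic revenue and the optimal truthful-in-expectation revenue with $n$ bidders. The known bounds on $\rho_3$ were $2/3$ and $13/14$, and no better upper bound was known for any $n$.

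We prove that $8/11\le\rho_3<3/4$, which locates the three-bidder ratio in an interval of length less than $0.023$. The lower bound comes from a polynomial-time rounding scheme, so it also improves the $2/3$-approximation of Papadimitriou and Pierrakos for the optimal deterministic auction. For every $n\ge4$ we prove $\rho_n<0.712$. Hence no deterministic auction, whatever its running time, matches the guarantee $e/(e+1)$ approached by efficient randomized auctions. The upper bounds rest on a counting argument: a deterministic auction is described by monotone staircases, and there are too few of them to fit a sparse random prior that a randomized auction can exploit.
\end{abstract}

\section{Introduction}

Think of a few firms that compete for a license, or of a few advertisers who want the same impression. They serve similar markets, so the bid of one says something about the values of the others, and a seller can use this information to set prices. Suppose that truthful bidding must be a dominant strategy and that nobody may be charged more than their value. Does the seller need lotteries?

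With independent values the answer is no \citep{Myerson}. It is also no for two bidders with an arbitrary joint distribution \citep{PP,DFK}. From three bidders on, the two kinds of auction part ways. The best randomized auction solves a linear program \citep{DFK}, while the best deterministic one is NP-hard to compute \citep{PP} and can earn strictly less. There are still good reasons to want a deterministic auction: its outcome is easy to audit, and it remains truthful for bidders who are not risk neutral.

We study how much revenue these advantages cost. Let $\rho_n$ be the largest fraction of the optimal randomized revenue that deterministic auctions can earn on every $n$-bidder prior. Dobzinski, Fu, and Kleinberg \citep{DFK} proved that $3/5\le\rho_n<1$ for $n\ge3$, and posed the problem of quantifying this ratio, which is the integrality gap of their linear program. The lower bound was raised to $\sqrt e/(\sqrt e+1)\approx0.622$ by Chen, Hu, Lu, and Wang \citep{CHLW}. For three bidders, selling to the best pair gives $2/3$ \citep{PP}. In the other direction, the strongest example we know of is due to Caragiannis, Kaklamanis, and Kyropoulou \citep{CKK} and has ratio $13/14\approx0.929$. With three bidders, the worst-case loss could thus have been anywhere between $7\%$ and $33\%$.

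\subsection{Our Results}

We show that this loss lies between $25\%$ and $27.3\%$, and that it grows with a fourth bidder.
\begin{itemize}
\item We give a polynomial-time algorithm that returns a deterministic auction with at least $8/11\approx0.727$ of the optimal randomized revenue for three bidders, and at least $9/14\approx0.643$ of it for four (Theorem~\ref{thm:rounding}).
\item We construct a three-bidder prior on which every deterministic auction earns less than $3/4$ of the optimal randomized revenue (Theorem~\ref{thm:upper}).
\item For every $n\ge4$, we prove that $\rho_n<0.712$ (Theorem~\ref{thm:upper}). In particular, $\rho_4<\rho_3$.
\end{itemize}

The last bound also limits derandomization. The randomized $k$-lookahead auction is efficient for constant $k$, and its guarantee tends to $e/(e+1)\approx0.731$ \citep{DFK,CHLW}. Our result shows that no deterministic auction has this guarantee against the same benchmark. The same holds for universally truthful auctions, since they are mixtures of deterministic ones.

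We do not determine $\rho_3$ exactly, and for $n\ge5$ we improve only the upper bound. Our upper bounds compare two classes of auctions; they do not assert computational hardness.

\subsection{Challenges and Techniques}

A deterministic auction that sells to a bidder at some profile must keep selling when that bidder's value increases. Each sale therefore reserves an axis-parallel ray of profiles, and rays of different bidders cannot cross, even at profiles of probability zero. A randomized auction that sells with probability $1/2$ along each ray only needs that no \emph{three} rays meet. The difficulty is to turn this difference into revenue, because a deterministic seller has other options. Whenever values are close, for instance, the second-price auction earns almost everything without looking at the prior.

\paragraph{The Algorithm: Duels and Markups.}
For any two bidders, one can reproduce their payments in a randomized auction by a mixture of deterministic ones \citep{DFK}. We call this a duel. A uniformly random duel among three bidders recovers $2/3$ of the revenue. We mix duels with prior-free sales to the highest bidder at a random markup over the second bid, and we let the highest bidder take over a seat in the duel when its lead is large. The probabilities are tuned so that the prior-free revenue covers the shortfall of the duels at every profile.

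\paragraph{The Hard Priors: Controlling What Bids Reveal.}
We start from a weighted set of coarse profiles and perturb the values slightly. The perturbations of the other bidders sometimes reveal that a bidder can be charged its entire coarse value. They must reveal nothing else, and they must never recommend three sales at once, on or off the support. We obtain both properties from a small secret-sharing gadget. Rare and very large values then make it unprofitable to sell without a recommendation.

\paragraph{The Hard Priors: From Rays to Staircases.}
We scatter many random copies of this instance in a grid of side $m$. Copies rarely share a line and their rays rarely meet in triples, so a randomized auction can serve almost all of them. In contrast, a deterministic auction must draw a monotone staircase in every two-dimensional slice of the grid. At constant resolution these staircases carry $O(m^{n-2})$ bits. Once the number of copies is a large multiple of $m^{n-2}$, no deterministic auction can adapt to where they landed.

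\subsection{Further Related Work}

\paragraph{Correlated Auctions.}
Cr\'emer and McLean \citep{CM} extract the full surplus under a rank condition when participation is required only in the interim. Approximation under ex-post participation began with Ronen's lookahead auction \citep{Ronen}. Ronen and Saberi \citep{RS} proved limits for ascending auctions, and Dobzinski and Uziely \citep{DU} showed that lookahead auctions cannot pass $e/(e+1)$. Guo, Liu, and Conitzer \citep{GLC} design correlated auctions numerically. Random markups over the second bid are known from prior-independent design \citep{FILS,HJL}, and mixing prior-free sales with the optimal auction is the method of \citep{DFK,CHLW}.

\paragraph{Monotone Regions and Random Constructions.}
To count staircases we replace a monotone region by a union of grid tiles and count lattice paths. This is the classical entropy bound for lower layers \citep{Dudley}; Aggarwal, Badanidiyuru, D\"utting, and Fusco \citep{ABDF} apply it to the allocation regions of two-buyer mechanisms. Sampling a sparse random object and deleting its few local defects is the method of Erd\H{o}s \citep{Erdos}.

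\section{The Auction Model}

One item is offered to $n$ bidders with private values and quasi-linear utilities. The profile of values is drawn from a finitely supported prior $\D$ on $(0,\infty)^n$, given as an explicit list. Let $V_i$ be a finite set containing the possible values of bidder $i$, and let $V=\prod_iV_i$. A \emph{line in direction $i$} is the set of profiles obtained by fixing $v_{-i}$ and varying $v_i$.

\subsection{Structure of Truthful Mechanisms}

A mechanism specifies, for every $v\in V$, winning probabilities $x_i(v)$ with $\sum_ix_i(v)\le1$, together with expected payments. For all bids of the others, truthful bidding must maximize a bidder's expected utility and make it non-negative. We use Myerson's characterization \citep{Myerson} in its standard discrete form. A rule $x$ is implementable if and only if it is \emph{monotone}, meaning that each $x_i$ is non-decreasing in $v_i$. The largest payments that implement it are
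\begin{equation}\label{eq:pay}
\pay_i(v)=\int_0^{x_i(v)}\theta_i(u,v_{-i})\,du,
\qquad\text{where }\theta_i(u,v_{-i})=\min\{t\in V_i: x_i(t,v_{-i})>u\}.
\end{equation}
We always use these payments. They satisfy $\pay_i(v)\le v_ix_i(v)$, so they can be collected from the winner alone without exceeding its value. A mechanism is \emph{deterministic} if every $x_i(v)$ is $0$ or $1$. Its winner pays the \emph{critical price}, which is the smallest winning bid on its line.

\paragraph{Choice of the grid.}
The optimal revenues do not depend on the sets $V_i$. Restricting a rule to a smaller grid cannot lower its payments. Conversely, a rule extends to all bids by rounding them down; a bid below $\min V_i$ loses, and counts as $\min V_i$ for the other bidders.

\subsection{Revenue Benchmarks}

Let $\Opt(\D)$ be the largest expected revenue of a mechanism, and $\Det(\D)$ that of a deterministic one. Our object of study is
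\[
\rho_n=\inf_{\D}\frac{\Det(\D)}{\Opt(\D)}.
\]
Adding a bidder with a negligible constant value shows that $\rho_n$ is non-increasing in $n$. The ratio does not change when all probabilities are multiplied by a constant, so we may describe priors by unnormalized weights.

\section{The Rounding Algorithm}

In this section we turn any monotone rule $x$ into a distribution over deterministic mechanisms that keeps a fixed fraction of its revenue at every profile. For $n\ge3$, set
\[
\beta=\Big(2n-2+\frac{n}{2(n-2)}\Big)^{-1},
\qquad
c_n=(n-2)\beta+\frac2n\big(1-(n-2)\beta\big).
\]
For $n=3$ we have $\beta=2/11$ and $c_3=8/11$. For $n=4$ we have $\beta=1/7$ and $c_4=9/14$.

\subsection{The \alg{} Mechanism}

Before seeing the bids, draw $u$ uniformly from $[0,1]$ and an ordered pair $(j,l)$ of distinct bidders uniformly at random. In the \emph{duel} of an ordered pair $(a,b)$, bidder $a$ wins if $x_a(v)>u$, and bidder $b$ wins if $x_b(v)>1-u$. They cannot both win, because $x_a(v)+x_b(v)\le1$.

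Given $\eta\in(0,1)$, call a bidder $i\notin\{j,l\}$ a \emph{challenger} if $\eta v_i\ge\max_{k\ne i}v_k$. A challenger is the unique highest bidder, so there is at most one. Independently of $u$ and $(j,l)$, the mechanism picks one of three modes. Their probabilities sum to one by the choice of $\beta$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{\alg}
\begin{itemize}
\item \emph{Second price}, with probability $(n-2)\beta$. The highest bidder wins, and ties are broken by index.
\item \emph{Markup}, with probability $\frac{n\beta}{2(n-2)}$. Draw $\eta\in(0,1)$ with density $2\eta$. If there is a challenger, it wins. Otherwise run the duel of $(j,l)$.
\item \emph{Swap}, with probability $n\beta$. Draw $\eta\in(0,1)$ with $\Pr(\eta\ge r)=(1-r)\big(1-\frac r{n-2}\big)$. If there is a challenger $i$, run the duel of $(i,l)$. Otherwise run the duel of $(j,l)$.
\end{itemize}
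\end{minipage}}
\end{center}

\begin{lemma}\label{lem:monotone}
Every outcome of the random choices is a monotone deterministic rule. The winner of a duel pays at least $\theta_a(u,v_{-a})$ if it is the first member $a$, and at least $\theta_b(1-u,v_{-b})$ if it is the second member $b$. A challenger $i$ in the markup mode pays at least $\max_{k\ne i}v_k/\eta$.
\end{lemma}
\begin{proof}
The second-price mode is monotone. In the other modes, a bidder who raises its bid does not turn anyone else into a challenger, and remains a challenger if it was one. Therefore a challenger keeps its role, and so does $j$. Bidder $l$ keeps its role in the markup mode for the same reason, and it always plays in the swap mode. Since $x$ is monotone, a winner keeps winning.

For the payments, note that once the random choices are fixed, each bidder can win in only one role. The inequality required by that role must then hold at its critical price.
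\end{proof}

\subsection{The Revenue Guarantee}

\begin{lemma}\label{lem:pointwise}
At every profile $v$, the expected revenue of \alg{} is at least $c_n\sum_i\pay_i(v)$, where $\pay_i$ are the payments of $x$.
\end{lemma}
\begin{proof}
Rename the bidders so that $v_1\ge v_2\ge\dots\ge v_n$, and let $r=v_2/v_1$. There is a challenger exactly when $1\notin\{j,l\}$ and $\eta\ge r$, and the first event has probability $(n-2)/n$. The probabilities of having a challenger in the markup mode and in the swap mode are thus
\[
\gamma=\frac\beta2(1-r^2)
\qquad\text{and}\qquad
\sigma=\beta(1-r)(n-2-r).
\]
By Lemma~\ref{lem:monotone}, the expected revenue collected outside duels is at least
\[
(n-2)\beta v_2+\frac\beta2\int_r^1\frac{v_2}\eta\,2\eta\,d\eta=Bv_2,
\qquad\text{where }B=(n-1-r)\beta.
\]

Let $\alpha_i$ be the probability that bidder $i$ plays in a duel. The probability that the mode is not second price and $i\in\{j,l\}$ is $c_n-(n-2)\beta$. Bidder $1$ also plays when it is swapped in. When it is a challenger, it displaces two of the other bidders in the markup mode and one in the swap mode, and these bidders are uniformly distributed. Hence
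\[
\alpha_1=c_n-(n-2)\beta+\sigma=c_n-rB,
\qquad
\alpha_k=c_n-(n-2)\beta-\frac{2\gamma+\sigma}{n-1}=c_n-B\quad(k\ge2).
\]
The members of the duel do not depend on $u$. By \eqref{eq:pay} and Lemma~\ref{lem:monotone}, bidder $i$ therefore pays at least $\alpha_i\pay_i(v)$ in duels, in expectation. The total revenue is at least
\[
c_n\sum_i\pay_i(v)+B\Big(v_2-r\,\pay_1(v)-\sum_{k\ge2}\pay_k(v)\Big).
\]
Finally, $r\,\pay_1(v)\le v_2x_1(v)$ and $\pay_k(v)\le v_2x_k(v)$ for $k\ge2$. As $\sum_ix_i(v)\le1$, the term in parentheses is non-negative.
\end{proof}

\begin{theorem}\label{thm:rounding}
Given a prior $\D$, one can compute in polynomial time a deterministic mechanism with revenue at least $\frac8{11}\Opt(\D)$ if $n=3$, and at least $\frac9{14}\Opt(\D)$ if $n=4$. In particular, $\rho_3\ge8/11$ and $\rho_4\ge9/14$.
\end{theorem}
\begin{proof}
Take $V_i$ to be the support of the $i$th marginal, so that $|V|$ is polynomial. The payments \eqref{eq:pay} are linear in $x$, so an optimal rule solves a linear program of polynomial size. By Lemma~\ref{lem:pointwise}, some outcome of \alg{} earns at least $c_n\Opt(\D)$. An outcome depends on $u$ only through comparisons with the numbers $x_i(v)$ and $1-x_i(v)$, and on $\eta$ only through comparisons with ratios of values. We can thus list all outcomes in polynomial time and return the best one.
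\end{proof}

\section{From Templates to Hard Priors}

We now give a general construction that reduces upper bounds on $\rho_n$ to a calculation involving one line at a time. Throughout this section $n\ge3$.

\begin{definition}[Template]
A template is a non-zero function $f:C\to[0,\infty)$ on a finite grid $C=\prod_iC_i\subset(0,\infty)^n$. For $p\in C$, let
\[
\omega(p)=\frac{2}{\sum_j1/p_j}
\qquad\text{and}\qquad
\omega_i(p)=\min\{p_i,\omega(p)\}.
\]
For a line $L$ of $C$ in direction $i$, let
\[
A_L=\sup_{t>0}\sum_{p\in L:\,p_i\ge t}f(p)\big(t-\omega_i(p)\big)\ \ge0.
\]
Finally, with $L$ ranging over the lines in all directions, set
\[
A=\sum_LA_L,\qquad W=\sum_pf(p)\omega(p),\qquad W^+=\frac12\sum_pf(p)\sum_i\omega_i(p).
\]
\end{definition}

Informally, recommended sales to bidder $i$ near the profile $p$ will be worth $f(p)\omega_i(p)$. A randomized auction collects half of this amount from every bidder, while a deterministic auction collects it from one. The term $A$ is the revenue that we hand to both in order to make all other sales useless.

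\begin{theorem}\label{thm:template}
Every template satisfies $\displaystyle\rho_n\le\frac{A+W}{A+W^+}$.
\end{theorem}

\subsection{Recommending Prices}

We first attach to each bidder a \emph{label} $\tau_i\in C_i\cup\{\infty\}$ with $\tau_i\ge p_i$, which serves as a recommended price. Bidder $i$ is \emph{exposed} if $\tau_i=p_i$. Suppose that the weight $f(p)$ of each profile has been divided among the label vectors. For a line $L$ in direction $i$, write $f_{L,\tau}(y)$ for the weight of the event that $p\in L$, $p_i=y$ and $\tau_i=\tau$.

\begin{lemma}[Labels]\label{lem:labels}
The weights can be divided so that:
\begin{itemize}
\item[(i)] at most two bidders are exposed at a time;
\item[(ii)] the event that the profile is $p$ and $i$ is exposed has weight $f(p)\omega_i(p)/p_i$;
\item[(iii)] for all $L$, $\tau$ and $t>0$, the quantity $t\sum_{y\ge t}f_{L,\tau}(y)$ is at most $\tau f_{L,\tau}(\tau)$ if $\tau<\infty$, and at most $A_L$ if $\tau=\infty$.
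\end{itemize}
\end{lemma}
\begin{proof}
The numbers $\omega_i(p)/p_i$ lie in $[0,1]$ and sum to at most $2$. Lay intervals of these lengths end to end in $[0,2)$, draw $U$ uniformly from $[0,1)$, and expose the bidders whose intervals contain $U$ or $U+1$. This gives (i) and (ii).

It remains to label the unexposed bidders. Fix a line $L$ in direction $i$. At its point with $p_i=y$, let $a(y)$ be the weight on which $i$ is exposed and $b(y)$ the remaining weight. Since $ya(y)=f(p)\omega_i(p)$, the definition of $A_L$ gives, for all $t>0$,
\begin{equation}\label{eq:capacity}
\sum_{y\ge t}b(y)\le\sum_{\tau\in C_i\cup\{\infty\}}\kappa_\tau(t),
\qquad\text{where }\kappa_\infty(t)=\frac{A_L}t,\quad
\kappa_\tau(t)=a(\tau)\Big(\frac\tau t-1\Big)^+\ (\tau<\infty).
\end{equation}
We split $b=\sum_\tau b_\tau$ so that $\sum_{y\ge t}b_\tau(y)\le\kappa_\tau(t)$ for all $\tau$ and $t$. Process the values $y$ in decreasing order. When we reach $y$, each residual capacity $\kappa_\tau(y)-\sum_{y'>y}b_\tau(y')$ is non-negative, because $\kappa_\tau$ is non-increasing. By \eqref{eq:capacity} these capacities sum to at least $b(y)$, so $b(y)$ fits. This proves the required inequality for $t\in C_i$, and it extends to all $t$ because $\kappa_\tau$ is non-increasing and non-negative.

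Give an unexposed bidder the label $\tau$ with probability $b_\tau(y)/b(y)$, independently across bidders. As $\kappa_\tau(y)=0$ for $y\ge\tau$, this label exceeds $y$. For finite $\tau$ and $t\le\tau$, the quantity in (iii) is at most $t(a(\tau)+\kappa_\tau(t))=\tau a(\tau)$, and for $t>\tau$ it is zero. For $\tau=\infty$ it is at most $t\kappa_\infty(t)=A_L$.
\end{proof}

\subsection{Hiding the Labels in the Other Bids}

The label of a bidder must be readable from the other bids. These bids must not disclose the other labels, which are correlated with the bidder's value. The next lemma handles one bit of this task.

\begin{lemma}[Hiding gadget]\label{lem:gadget}
There are finite sets $Z_i$, subsets $E_i\subseteq\prod_{j\ne i}Z_j$, and a distribution $Q_J$ on $\prod_jZ_j$ for each $J\subseteq[n]$ with $|J|\le2$, such that:
\begin{itemize}
\item[(i)] every $z\in\prod_jZ_j$ satisfies $z_{-i}\in E_i$ for at most two indices $i$;
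\item[(ii)] under $Q_J$, with probability one, $z_{-i}\in E_i$ if and only if $i\in J$;
\item[(iii)] the law of $z_{-i}$ under $Q_J$ depends on $J$ only through whether $i\in J$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{token} is a two-element subset of $\{1,\dots,5\}$. Identify the ten tokens with $\mathbb Z_{10}$ in any way. For every triple $I$ of bidders and every $j\in I$, each bidder in $\{j\}\cup([n]\setminus I)$ holds a \emph{share} in $\mathbb Z_{10}$, and the sum of these shares is the token $k_{I,j}$. The coordinate $z_i$ lists all the shares of bidder $i$. If $I=\{i,j,l\}$, then $z_{-i}$ determines $k_{I,j}$ and $k_{I,l}$. We put $z_{-i}$ in $E_i$ if these two tokens are disjoint for every triple $I$ that contains $i$. Three tokens cannot be pairwise disjoint, which proves (i).

To sample from $Q_J$, treat the triples independently. Name the members of a triple $i,j,l$, with those in $J$ first, and start from
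\[
(k_{I,i},k_{I,j},k_{I,l})=
\begin{cases}
(\{1,2\},\{1,3\},\{2,3\})&\text{if }J\cap I=\emptyset,\\
(\{1,3\},\{1,2\},\{3,4\})&\text{if }J\cap I=\{i\},\\
(\{3,4\},\{3,5\},\{1,2\})&\text{if }J\cap I=\{i,j\}.
\end{cases}
\]
Apply one uniformly random permutation of $\{1,\dots,5\}$ to the three tokens. Then split each token, independently, into uniformly random shares with that sum. In every case, two tokens are disjoint if the third member of the triple is in $J$, and share exactly one element otherwise. This proves (ii).

For (iii), remove the shares of an arbitrary bidder $i$. In a triple without $i$, every token misses a share, so the visible shares are independent and uniform. In a triple with $i$, the same is true for the token of $i$. The other two tokens form a uniformly random ordered pair with the intersection size prescribed by whether $i\in J$.
\end{proof}

\paragraph{The Base Instance.}
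Given a profile $p$ and its labels, draw $z^{p'}\sim Q_{J(p')}$ independently for every $p'\in C$, where
\[
J(p')=\{i: p'_{-i}=p_{-i}\text{ and }p'_i\ge\tau_i\}.
\]
These distributions exist: $J(p)$ is the set of exposed bidders, and $|J(p')|\le1$ for $p'\ne p$. The \emph{tag} of bidder $i$ is $\zeta_i=(z_i^{p'})_{p'\in C}$, an element of $Y_i=Z_i^C$. The base instance is the resulting weighted set of pairs $(p,\zeta)$.

Let $L$ be the line through $p$ in direction $i$. By Lemma~\ref{lem:gadget}(iii), the conditional law of $\zeta_{-i}$ depends only on $L$ and $\tau_i$; call it $\lambda_{L,\tau_i}$. By Lemma~\ref{lem:gadget}(ii), the pair $(L,\zeta_{-i})$ determines $\tau_i$. Thus, if $(L,\zeta_{-i})$ has label $\tau$, the points that share this pair and have $p_i=y$ carry total weight
\begin{equation}\label{eq:line}
\lambda_{L,\tau}(\zeta_{-i})\,f_{L,\tau}(y).
\end{equation}

The \emph{base rule} gives bidder $i$ the item with probability $1/2$ if $z_{-i}^{(y,p_{-i})}\in E_i$ for all $y\in C_i$ with $y\ge p_i$, and with probability $0$ otherwise. This probability is non-decreasing in $p_i$ and does not depend on $\zeta_i$. By Lemma~\ref{lem:gadget}(i), the rule is feasible at every pair $(p,\zeta)$, including those of weight zero. When $\zeta_{-i}$ is in the support of $\lambda_{L,\tau}$, the probability equals $\frac12\ind{p_i\ge\tau}$.

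\subsection{Scattering Random Copies}

Fix $\varepsilon\in(0,1)$ so small that $(1+\varepsilon)y<y'$ whenever $y<y'$ belong to the same $C_i$. Let $\bar p$ be the largest value in the template, and choose $T>2\bar p$ with $2\bar pA/T\le\varepsilon$. Let $K\ge n^2/\varepsilon$ be an integer, and let $D$ be an integer to be fixed in Lemma~\ref{lem:uniform}. The last parameter $m$ is a multiple of $K$ that tends to infinity. Asymptotic notation refers to $m$ alone. The value sets are
\[
V_i=\{y(1+\varepsilon w/m): y\in C_i,\ w\in[m]\}\cup\{T\}.
\]
We identify a profile in which nobody bids $T$ with a pair $(p,w)\in C\times[m]^n$.

A \emph{copy} $\iota$ consists of independent uniformly random injections $\iota_i:Y_i\to[m]$. It places the base point $(p,\zeta)$ at $(p,\iota(\zeta))$. We say that it \emph{covers $w$ in direction $i$} if $w_j\in\iota_j(Y_j)$ for all $j\ne i$. Draw $N=Dm^{n-2}$ independent copies, and discard every copy that belongs to
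\begin{itemize}
\item[(a)] a pair of copies whose images $\iota_j(Y_j)$ intersect for at least $n-1$ bidders $j$, or
\item[(b)] a triple of copies that cover a common $w\in[m]^n$, in any directions.
\end{itemize}
The prior $\D$ contains the base points of every surviving copy, with their weights divided by $N$. By (a), two surviving copies never share a line of $V$. For each surviving copy and each pair $(L,\zeta_{-i})$, we also place a \emph{jackpot} on the corresponding line of $V$. It is the profile with $v_i=T$, and its weight is
\[
\lambda_{L,\infty}(\zeta_{-i})\,\frac{A_L}{NT}.
\]
Only lines with label $\infty$ have jackpots of positive weight.

\begin{lemma}\label{lem:randomized}
With probability $1-o(1)$, we have $\Opt(\D)\ge(1-\varepsilon)(A+W^+)$.
\end{lemma}
\begin{proof}
A given pair of copies satisfies (a) with probability $O(m^{1-n})$. A copy covers a given $w$ with probability $O(m^{1-n})$, so a given triple satisfies (b) with probability $O(m^nm^{3-3n})$. Each copy is therefore discarded with probability $O(Nm^{1-n}+N^2m^{3-2n})=O(1/m)$. By Markov's inequality, at least $(1-\varepsilon)N$ copies survive with probability $1-o(1)$.

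Define a rule $x$ as follows. If exactly one bidder bids $T$, it wins; if several do, nobody wins. At a profile $(p,w)$, at most one surviving copy covers $w$ in direction $i$, by (a). If there is one, $x_i$ is given by the base rule at $p$ and $\iota^{-1}(w_{-i})$. Otherwise $x_i=0$. This rule is monotone.

To check feasibility, suppose first that a surviving copy covers $w$ in two directions. Then $w=\iota(\zeta)$ for some $\zeta$, no other surviving copy covers $w$ by (a), and $x$ agrees with the base rule. Otherwise each surviving copy covers $w$ in at most one direction. By (b), at most two bidders then receive probability $1/2$, and the others receive $0$.

Every exposed bidder pays at least $p_i/2$. By Lemma~\ref{lem:labels}(ii), this yields $W^+/N$ per surviving copy. On a line with label $\infty$ the rule sells only at $T$, so the jackpots yield another $A/N$ per copy.
\end{proof}

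\subsection{Deterministic Auctions: From Rays to Staircases}

For a deterministic monotone rule $x$ on $V$ and a copy $\iota$, let $\Phi(x,\iota)$ be the weighted sum, over the base points $(p,\zeta)$, of
\[
\sum_{i\text{ exposed}}p_i\,x_i(p,\iota(\zeta)).
\]
We show that no rule has an average score much above $W$, even if it is chosen after the copies are drawn.

\begin{lemma}[Uniform bound]\label{lem:uniform}
If $D$ is large enough, then with probability $1-o(1)$ every deterministic monotone rule $x$ satisfies
\[
\frac1N\sum_\iota\Phi(x,\iota)\le(1+\varepsilon)W+\varepsilon,
\]
where the sum runs over all $N$ copies.
\end{lemma}
\begin{proof}
Fix $x$. A \emph{slice} is obtained by fixing $p\in C$, two bidders $i<j$, and all coordinates of $w$ except $w_i$ and $w_j$. In a slice, let $U$ be the set of points $(w_i,w_j)$ such that $i$ wins at some $(w_i',w_j')$ with $w_i'\le w_i$ and $w_j'\ge w_j$. It contains every point won by $i$. It contains no point won by $j$, since both bidders would then win at $(w_i,w_j')$.

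Cut the slice into $K\times K$ equal square tiles. The \emph{side of $i$} is the union of the tiles that meet $U$, and the \emph{side of $j$} is the union of those that meet its complement. The set $U$ is closed under increasing $w_i$ and decreasing $w_j$. Hence each side is bounded by a monotone lattice path, and there are at most $\binom{2K}K^2\le16^K$ possible pairs of sides. If tile $(a,b)$ meets $U$, then every tile $(a+k,b-k)$ with $k\ge1$ lies inside $U$. So the two sides share at most one tile on each diagonal, and at most a $2/K$ fraction of the slice.

Let $R_i^p$ be the set of $w\in[m]^n$ such that $(p,w)$ lies on the side of $i$ in each of the $n-1$ slices through it that involve $i$. This set contains every $w$ for which $i$ wins at $(p,w)$. Since $|R_i^p\cap R_j^p|\le2m^n/K$, we have
\begin{equation}\label{eq:volume}
\sum_i\frac{|R_i^p|}{m^n}\le1+\binom n2\frac2K\le1+\varepsilon.
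\end{equation}
As $x$ varies, at most $16^{K\binom n2|C|m^{n-2}}$ families $R=(R_i^p)_{i,p}$ arise, and this collection does not depend on the copies.

Define $\Phi(R,\iota)$ like $\Phi(x,\iota)$, with $\ind{\iota(\zeta)\in R_i^p}$ in place of $x_i(p,\iota(\zeta))$. Then $\Phi(x,\iota)\le\Phi(R,\iota)$ for the family $R$ of $x$. For a fixed family, the $N$ variables $\Phi(R,\iota)$ are independent and lie in $[0,2W^+]$. Each $\iota(\zeta)$ is uniform on $[m]^n$, so Lemma~\ref{lem:labels}(ii) and \eqref{eq:volume} give
\[
\E[\Phi(R,\iota)]=\sum_pf(p)\sum_i\omega_i(p)\frac{|R_i^p|}{m^n}\le(1+\varepsilon)W.
\]
By Hoeffding's inequality, their average exceeds this bound by more than $\varepsilon$ with probability at most $\exp\big(-N\varepsilon^2/(2(W^+)^2)\big)$. Choose $D$ so that
\[
\frac{D\varepsilon^2}{2(W^+)^2}\ge1+K\binom n2|C|\ln16.
\]
A union bound over the families leaves a failure probability of at most $\exp(-m^{n-2})$.
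\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
For large $m$, fix copies that satisfy the conclusions of Lemmas~\ref{lem:randomized} and~\ref{lem:uniform}. Consider any deterministic monotone rule $x$. The jackpots have total weight at most $A/T$, so the payments smaller than $T$ made at jackpots amount to at most $2\bar pA/T\le\varepsilon$. We set them aside.

Every other payment is made on a line that comes from a surviving copy and a pair $(L,\zeta_{-i})$. Let $\tau$ be its label, and write $\lambda=\lambda_{L,\tau}(\zeta_{-i})$. If the critical price on this line has the form $t(1+\varepsilon w/m)$ with $t\in C_i$, then by \eqref{eq:line} the base points on the line pay at most
\begin{equation}\label{eq:linerevenue}
(1+\varepsilon)\frac\lambda N\,t\sum_{y\ge t}f_{L,\tau}(y).
\end{equation}

\emph{Case 1: $\tau=\infty$.} The price $T$ earns $\lambda A_L/N$. A lower price earns at most $(1+\varepsilon)\lambda A_L/N$, by \eqref{eq:linerevenue} and Lemma~\ref{lem:labels}(iii). Summing over copies, lines $L$ and tags, these lines earn at most $(1+\varepsilon)A$.

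\emph{Case 2: $\tau<\infty$.} The price $T$ earns nothing. If $t\ge\tau$, bidder $i$ buys only where it is exposed, and pays at most $(1+\varepsilon)\tau$. If $t<\tau$, it buys wherever it is exposed, and by Lemma~\ref{lem:labels}(iii) the line earns at most $(1+\varepsilon)\frac\lambda N\tau f_{L,\tau}(\tau)$. Either way, the line earns at most $1+\varepsilon$ times its contribution to $\frac1N\sum_\iota\Phi(x,\iota)$.

By Lemma~\ref{lem:uniform}, we conclude that
\[
\Det(\D)\le(1+\varepsilon)\big(A+(1+\varepsilon)W+\varepsilon\big)+\varepsilon.
\]
Divide by the bound of Lemma~\ref{lem:randomized} and let $\varepsilon\to0$.
\end{proof}

\section{Upper Bounds for Three and Four Bidders}\label{sec:upper}

A good template keeps the values close to each other, so that $W^+$ is near $\frac n2W$. It must also leave each value uncertain given the others, so that $A$ is small. We balance the two goals with a one-parameter family.

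It is convenient to use reciprocal values $h_i=1/p_i$. Write $H=\sum_ih_i$ and $M=\max_ih_i$, so that $\omega=2/H$ and $\omega_i=1/\max\{h_i,H/2\}$. For integers $q\ge1$ and $X\ge2$, consider the density
\[
F(h)=\frac{H^{q+1}}{M^{q+n}}\,\ind{1\le M\le X},\qquad h\in[0,\infty)^n.
\]
The analogue of $A_L$ for this density is
\[
\Gamma_i(h_{-i})=\sup_{\xi>0}\int_0^\xi F(h)\Big(\frac1\xi-\omega_i\Big)dh_i,
\]
where $1/\xi$ plays the role of the price. We control it by the polynomial
\[
G_q(y)=\int_0^y\Big(\frac{(1+z)^{q+1}}y-2(1+z)^q\Big)dz,
\qquad g_q=\sup_{y>0}G_q(y).
\]

\begin{lemma}\label{lem:gain}
Let $S=\sum_{j\ne i}h_j$ and $M'=\max_{j\ne i}h_j$. If $1\le M'\le X$, then $\Gamma_i\le g_qS^{q+1}/(M')^{q+n}$. If $M'<1$, then $\Gamma_i\le n^{q+1}$. If $M'>X$, then $\Gamma_i=0$.
\end{lemma}
\begin{proof}
The last statement is immediate, and the second follows from $F\le n^{q+1}$. For the first, note that a point with $S<h_i\le\xi$ has $\omega_i=1/h_i\ge1/\xi$. Replacing any $\xi>S$ by $S$ thus removes non-positive terms and increases the others. So we may assume $\xi\le S$, and then $\omega_i=2/H$ throughout the integral.

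On the line we have $F=\psi(h_i)H^{q+1}/(M')^{q+n}$, where $\psi$ is non-increasing and goes from $1$ to $0$. Up to a null set, such a function is an average of indicators $\ind{h_i\le a}$ with $a>0$. For each of them, with $\xi'=\min\{a,\xi\}$,
\[
\int_0^{\xi'}H^{q+1}\Big(\frac1\xi-\frac2H\Big)dh_i
\le\int_0^{\xi'}H^{q+1}\Big(\frac1{\xi'}-\frac2H\Big)dh_i
=S^{q+1}G_q(\xi'/S).\qedhere
\]
\end{proof}

Let $\Sigma_k$ be the sum of $k$ independent uniform variables on $[0,1]$. Direct integration gives
\begin{align*}
\mu_{k,q}&:=\E\big[(1+\Sigma_k)^q\big]=\frac{q!}{(q+k)!}\sum_{j=0}^k(-1)^{k-j}\binom kj(1+j)^{q+k},\\
\nu_{n,q}&:=\tfrac12\E\big[(1+\Sigma_{n-1})^q(1-\Sigma_{n-1})^+\big]=\frac1{2(n-2)!}\int_0^1s^{n-2}(1-s)(1+s)^q\,ds.
\end{align*}
Discretizing $F$ and letting $X$ grow yields the next proposition. We prove it, along with the numerical claim after it, in Appendix~\ref{app}.

\begin{proposition}\label{prop:limit}
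Suppose that $2\mu_{n-1,q}<n\mu_{n-1,q}-\nu_{n,q}$. Then every $a\ge(n-1)g_q\,\mu_{n-2,q+1}$ satisfies
\[
\rho_n\le\frac{a+2\mu_{n-1,q}}{a+n\mu_{n-1,q}-\nu_{n,q}}.
\]
\end{proposition}

\begin{claim}\label{cl:numbers}
We have $g_7\le2.2$ and $g_5\le1.25$.
\end{claim}

\begin{theorem}\label{thm:upper}
We have $\rho_3<3/4$, and $\rho_n<0.712$ for every $n\ge4$.
\end{theorem}
\begin{proof}
For $n=3$, take $q=7$. Then $\mu_{1,8}=511/9$, $\mu_{2,7}=1555/6$ and $\nu_{3,7}=257/120$. By Claim~\ref{cl:numbers} we may use $a=250$, so
\[
\rho_3\le\frac{250+518.34}{250+775.35}<0.7494.
\]
For $n=4$, take $q=5$. Then $\mu_{2,6}=3025/28$, $\mu_{3,5}=555/4$ and $\nu_{4,5}\le\frac{32}4\int_0^1s^2(1-s)\,ds=\frac23$. We may use $a=406$, so
\[
\rho_4\le\frac{406+277.5}{406+554.3}<0.712.
\]
The bound extends to larger $n$ because $\rho_n$ is non-increasing.
\end{proof}

\section{Conclusion}

With three correlated bidders, a seller who gives up lotteries may lose more than a quarter of the revenue, and never needs to lose more than $3/11$ of it. The exact value of $\rho_3$ remains open. Theorem~\ref{thm:template} suggests one route to it: any better template immediately gives a better upper bound. For an unrestricted number of bidders, the ratio now lies between $0.622$ and $0.712$. A separate question is computational. Our three-bidder example shows that an algorithm with approximation ratio $3/4$ for the optimal deterministic auction would need a stronger relaxation than the optimal randomized auction.

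\appendix

\section{Proofs Omitted from Section~\ref{sec:upper}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Fix $X$, and let $\delta$ be the reciprocal of a positive integer. Round each coordinate of $h$ up to a positive multiple of $\delta$. Let $f(p)$ be the $F$-mass that is rounded to $(1/p_1,\dots,1/p_n)$. This is a template. Rounding preserves the compact set $\{1\le M\le X\}$, on which $\omega$ and all the $\omega_i$ are uniformly continuous functions of $h$. Hence, as $\delta\to0$,
\[
W\to\int F\omega,\qquad W^+\to\frac12\int F\sum_i\omega_i.
\]
If $A_L>0$, its supremum is attained at a price $1/\xi$ where $\xi$ is a multiple of $\delta$. At such a price, a rounded point buys exactly when $h_i\le\xi$. Since also $\Gamma_i\ge0$, uniform continuity gives
\[
\limsup_{\delta\to0}A\le\sum_i\int\Gamma_i(h_{-i})\,dh_{-i}.
\]

Let $\varphi$ be symmetric and homogeneous of degree $-k$ on $[0,\infty)^k\setminus\{0\}$. Splitting according to the largest coordinate and rescaling gives
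\[
\int_{1\le\max_jh_j\le X}\varphi(h)\,dh=k\ln X\cdot\E\big[\varphi(1,U_1,\dots,U_{k-1})\big],
\]
where the $U_j$ are independent and uniform on $[0,1]$. We apply this identity three times. First, $F\omega=2H^q/M^{q+n}$, so
\[
\int F\omega=n\ln X\cdot2\mu_{n-1,q}.
\]
Second, only the largest coordinate can exceed $H/2$. Hence $\frac H2\sum_i\omega_i=n-\big(1-\frac H{2M}\big)^+$, and
\[
\frac12\int F\sum_i\omega_i=n\ln X\cdot\big(n\mu_{n-1,q}-\nu_{n,q}\big).
\]
Third, Lemma~\ref{lem:gain} and the identity with $k=n-1$ give
\[
\sum_i\int\Gamma_i\le n\ln X\cdot(n-1)g_q\,\mu_{n-2,q+1}+n^{q+2}\le n\ln X\cdot a+n^{q+2}.
\]
By assumption, $W<W^+$ for small $\delta$, so the bound of Theorem~\ref{thm:template} is increasing in $A$. Let $\delta\to0$ and then $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:numbers}]
Expanding the integrals gives
\begin{align*}
G_7(y)&=1+2y+\tfrac73y^2-\tfrac72y^4-\tfrac{14}3y^5-3y^6-y^7-\tfrac5{36}y^8,\\
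G_5(y)&=1+y-\tfrac53y^3-2y^4-y^5-\tfrac4{21}y^6.
\end{align*}
If a function $G$ increases on $[0,y_0]$ and satisfies $G''\le-d<0$ beyond $y_0$, then $G\le G(y_0)+G'(y_0)^2/(2d)$ on $[0,\infty)$.

For $G_7$, take $y_0=1/2$. Then $G_7(y_0)<2.164$ and $G_7'(y_0)=4/9$. The function $G_7'(y)/y$ is decreasing, so $G_7$ increases up to $y_0$. Beyond $y_0$ we have $G_7''\le\frac{14}3-\frac{42}4<-5$. Hence $g_7\le2.164+(4/9)^2/10<2.2$.

For $G_5$, take $y_0=1/3$. Then $G_5(y_0)<1.243$ and $0<G_5'(y_0)<0.09$. The function is concave on $[0,\infty)$, and $G_5''\le-10/3$ beyond $y_0$. Hence $g_5\le1.243+0.09^2\cdot\frac3{20}<1.25$.
\end{proof}

\end{document}
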